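\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{FL}{Frank--Lieb Inequality}
\newtheorem*{CommLem}{Commutator Lemma}
\newtheorem*{CompLem}{Comparison Lemma}
\newtheorem*{CentLem}{Centering Lemma}
\newtheorem*{ConvLem}{Convexity Lemma}
\newtheorem*{EndLem}{Endpoint Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\def\ep{\varepsilon}
\def\H{{\mathcal H}}
\def\L{{\mathcal L}}
\def\complex{{\mathbb C}}
\def\real{{\mathbb R}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[Sharp embedding between orders of smoothness]
{Sharp embedding between orders of fractional smoothness on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the Heisenberg group $\H_n$, $n\ge2$, the quadratic Besov norm of a function
controls every lower-order Besov norm of the conformally matched power of that
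function. The best constant and all extremals are determined, with an extension to
the horizontal gradient and to higher-order forms. The sharp Sobolev inequalities
of Jerison--Lee and Frank--Lieb thus become the endpoint of a monotone family. The
proof rests on a convexity property in the order of smoothness.
\end{abstract}
\maketitle

A Sobolev inequality exchanges all the smoothness of a function for integrability.
One can also give up only part of the smoothness and ask for the exact rate of
exchange. Both sides of the inequality then measure oscillation, so symmetrization
would not help even where it is available. The resulting problem is conformally
invariant, and it is solved here on the Heisenberg group.

\section{Besov norms on the Heisenberg group}

Let $\H_n=\complex^n\times\real$ have the product
$(z,t)(z',t')=(z+z',t+t'+2\operatorname{Im}z\cdot\bar z')$, Lebesgue measure $dw$,
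and the gauge $|w|=(|z|^4+t^2)^{1/4}$. Put $N=n+1$. For $0<\beta<1$ set
$$[f]_\beta^2=\int_{\H_n\times\H_n}
\frac{|f(w)-f(w')|^2}{|w'^{-1}w|^{2N+2\beta}}\,dw\,dw' .$$
Let $\L=-\frac14\sum(X_j^2+Y_j^2)$, where $X_j=\partial_{x_j}+2y_j\partial_t$ and
$Y_j=\partial_{y_j}-2x_j\partial_t$. With $T=|2\partial_t|$, the conformal powers
of $\L$ are
$$\L_\alpha=T^\alpha\,
\frac{\Gamma(\L/T+\frac{1+\alpha}2)}{\Gamma(\L/T+\frac{1-\alpha}2)}\ ,
\qquad 0\le\alpha<N .$$
Let $\dot S^\alpha$ be the completion of $C_c^\infty(\H_n)$ for the form
$\la f,\L_\alpha f\ra$. The functions
$$U_\alpha(z,t)=\big[(1+|z|^2)^2+t^2\big]^{-(N-\alpha)/2}$$
have energy
$$M_\alpha=\la U_\alpha,\L_\alpha U_\alpha\ra
=\frac{4^{\alpha-n}\pi^{N}}{n!}
\left[\frac{\Gamma(\frac{N+\alpha}2)}{\Gamma(\frac{N-\alpha}2)}\right]^2 .$$
For $0<\beta<1$ the Besov norm is a multiple of the conformal energy \cite{RT}.
In the present normalization,
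\begin{equation}\label{AS}
\frac{[f]_\beta^2}{K_\beta}=\frac{\la f,\L_\beta f\ra}{M_\beta}\ ,\qquad
K_\beta=\frac{2^{\beta+2-3n}\,\pi^{2N}\,\Gamma(1-\beta)}
{n!\ \beta\ \Gamma(\frac{N-\beta}2)^2}\ .
\end{equation}

Beckner \cite{B} extended the Bourgain--Brezis--Mironescu embedding on $\real^n$
to higher-order forms, with the best constant for $p=2$, and proved a Hardy
inequality for Besov norms on $\H_n$. Jerison and Lee \cite{JL} for $\alpha=1$,
and Frank and Lieb \cite{FL} for all $\alpha$, showed that $U_\alpha$ is extremal
for the embedding of $\dot S^\alpha$ in $L^{2N/(N-\alpha)}$. In all these results
the target norm involves no smoothness.

The closest sharp results with smoothness on both sides are Euclidean. Ge, Wang and
Wei \cite{GWW} and Frank, Ge, Wang and Wei \cite{FGWW} compare total $Q$-curvature
with total scalar curvature for conformal metrics on the round sphere, and
\cite{GWW} raises the question for other pairs of orders. For $p=1$ the
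corresponding problem compares two perimeters; see \cite{ACMM}, \cite{FLZ}.

Throughout, $\gamma=(N-\beta)/(N-\alpha)$. This is the only power compatible with
dilations, and $U_\alpha^\gamma=U_\beta$.

\begin{thm}\label{T1}
Let $n\ge2$ and $0<\beta<\alpha<1$. For $f\in\dot S^\alpha$,
\begin{equation}\label{main1}
\int_{\H_n\times\H_n}
\frac{\big||f(w)|^\gamma-|f(w')|^\gamma\big|^2}{|w'^{-1}w|^{2N+2\beta}}\,dw\,dw'
\le\frac{K_\beta}{K_\alpha^\gamma}
\bigg[\int_{\H_n\times\H_n}
\frac{|f(w)-f(w')|^2}{|w'^{-1}w|^{2N+2\alpha}}\,dw\,dw'\bigg]^\gamma .
\end{equation}
Equality holds if and only if $f$ is a constant multiple of a left translate of a
dilate of $U_\alpha$. The same is true for $n=1$ when $\alpha\le2/3$.
\end{thm}

The horizontal gradient can be placed on either side, and the right side can have
higher order.

\begin{thm}\label{T2}
Let $n\ge1$, $0\le\beta\le1$ and $\beta<\alpha$, and suppose that
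\begin{equation}\label{range}
\alpha\le\frac{n+1}3\qquad\text{or}\qquad 2\le\alpha\le n-1 .
\end{equation}
If $0\le f\in\dot S^\alpha$, then $f^\gamma\in\dot S^\beta$ and
\begin{equation}\label{main2}
\frac{\la f^\gamma,\L_\beta f^\gamma\ra}{M_\beta}
\le\left[\frac{\la f,\L_\alpha f\ra}{M_\alpha}\right]^\gamma .
\end{equation}
Equality holds if and only if $f$ is a constant multiple of a left translate of a
dilate of $U_\alpha$.
\end{thm}

Condition \eqref{range} allows every $\alpha\le1$ when $n\ge2$, and every
$\alpha\le n-1$ when $n\ge5$. The case $\beta=0$ is the theorem of Frank and Lieb,
which is used in the proof. For $\beta>0$, \eqref{main2} inserts a new term
between the two sides of their inequality.

\begin{proof}[Proof of Theorem~\ref{T1}]
Apply Theorem~\ref{T2} to $|f|$, and use \eqref{AS} and
$[\,|f|\,]_\alpha\le[f]_\alpha$. If equality holds and $f\ne0$, then $|f|$ is an
extremal, hence positive, and $[\,|f|\,]_\alpha=[f]_\alpha$ forces $f$ to have
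constant phase.
\end{proof}

\section{Conformal energy on the CR sphere}

Let $S\subset\complex^N=\real^{2N}$ be the unit sphere with normalized measure.
Write $\zeta_i$ for the complex coordinates and $x_i$ for the real ones. Let
$F_{jk}$ be the component of $F$ in the spherical harmonics of bidegree $(j,k)$.
For $0<\lambda<N$, let $A_\lambda$ be the operator with multiplier
$$A_\lambda(j,k)=\frac{(N-\lambda)_j\,(N-\lambda)_k}{(\lambda)_j\,(\lambda)_k}\ ,
\qquad (\lambda)_j=\frac{\Gamma(\lambda+j)}{\Gamma(\lambda)}\ ,$$
and for $u\ge0$ put $E_\lambda(u)=\la u^\lambda,A_\lambda u^\lambda\ra$.
The following facts are standard (see \cite{BFM}, \cite{FL}).
\begin{itemize}
\item[(a)] The bilinear form of $A_\lambda$ is invariant under
$F\mapsto J_\tau^{\lambda/N}F\circ\tau$, where $\tau$ is a CR automorphism of $S$
with Jacobian $J_\tau$. So every $E_\lambda$ is invariant under
$u\mapsto J_\tau^{1/N}u\circ\tau$.
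\item[(b)] For $\lambda>N/2$, $A_\lambda$ has the kernel
$c_\lambda|1-\zeta\cdot\bar\eta|^{-2(N-\lambda)}$, where
$c_\lambda=\Gamma(\lambda)^2/[n!\,\Gamma(2\lambda-N)]$.
\item[(c)] Let $\mathcal C:\H_n\to S$ be the Cayley transform and
$a=(N-\alpha)/2$. Then $F\mapsto f=U_\alpha\,F\circ\mathcal C$ maps the form
domain of $A_a$ onto $\dot S^\alpha$, and
$\la f,\L_\alpha f\ra=M_\alpha\la F,A_aF\ra$. The images of the constants under
(a) correspond to the multiples of translates of dilates of $U_\alpha$.
\end{itemize}

\begin{FL}[\cite{FL}]
For $u\ge0$ and $0<a<N/2\le c<N$,
\begin{equation}\label{FLineq}
E_c(u)^{1/c}\le\Big(\int_S u^N\Big)^{2/N}\le E_a(u)^{1/a}.
\end{equation}
Equality holds on the right only for conformal images of constants.
\end{FL}

From now on
$$a=\frac{N-\alpha}2\ ,\qquad b=\frac{N-\beta}2\ ,$$
so that $a<b$, $n/2\le b\le N/2$ and $\gamma=b/a$. By (c), Theorem~\ref{T2} is
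equivalent to the following monotonicity.

\begin{thm}\label{T3}
Let $\alpha,\beta$ be as in Theorem~\ref{T2}. If $u\ge0$ and $E_a(u)<\infty$, then
\begin{equation}\label{main3}
E_b(u)^{1/b}\le E_a(u)^{1/a},
\end{equation}
with equality exactly for the conformal images of constants.
\end{thm}

The proof uses a second family of forms, which measures the distance from the
constants. For $0<\lambda\le n$ write $\lambda'=n-\lambda$ and
$$r_\lambda(j,k)=\frac{\lambda}{\lambda+j}\cdot\frac{\lambda'}{\lambda'+k}\ ,
\qquad
\omega_\lambda(j,k)=1-\frac{r_\lambda(j,k)+r_\lambda(k,j)}2\ ,$$
where the second factor of $r_\lambda$ is $1$ if $k=0$. Define
$$D_\lambda=\omega_\lambda A_\lambda\ ,\qquad B_\lambda=A_\lambda-D_\lambda\ ,
\qquad \Theta_\lambda(u)=\la u^\lambda,D_\lambda u^\lambda\ra .$$
Then $0\le\Theta_\lambda\le E_\lambda$, and $\Theta_\lambda(u)=0$ only if $u$ is
constant.

\begin{proof}[Proof of Theorem~\ref{T3}]
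The case $\beta=0$ is contained in \eqref{FLineq}. If $\alpha>1>\beta$, pass from
$\alpha$ to $1$ and then from $1$ to $\beta$; here \eqref{range} forces $n\ge2$.
So it suffices to treat three cases:
\begin{itemize}
\item[(i)] $0<\beta<\alpha\le\min(1,N/3)$;
\item[(ii)] $\beta=1<\alpha\le\min(2,N/3)$;
\item[(iii)] $\beta=1$ and $2\le\alpha\le n-1$.
\end{itemize}
The three lemmas quoted are stated after the proof. Centering followed by a second
variation along the coordinate functions is the method of Frank and Lieb
\cite{FL}; see also \cite{Case}. For $\beta=0$ that method concludes at once. The
new ingredient, needed for $\beta>0$, is the Comparison Lemma.
\medskip

\noindent{\sc Step 1:}
let $\Lambda=\sup\{E_b(u):u\ge0,\ E_a(u)=1\}$. Taking $u=1$ gives $\Lambda\ge1$.
If $E_a(u)=1$, then $\int u^{2b}\le1$ by \eqref{FLineq}. Since $B_b\le1$ by the
Commutator Lemma, the Comparison Lemma gives
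\begin{equation}\label{apriori}
E_b(u)\le1+\Theta_b(u)\le1+\frac\alpha\beta\,\Theta_a(u).
\end{equation}
In particular $\Lambda<\infty$.
\medskip

\noindent{\sc Step 2:}
for $\lambda\in\{a,b\}$ and $v\in\real^{2N}$ put
$$\Phi_\lambda(v)=\frac1\lambda\log\frac{E_\lambda(ue^{v\cdot x})}{E_\lambda(u)}\ ,
\qquad m_\lambda(u)=\frac{\la xu^\lambda,A_\lambda u^\lambda\ra}{E_\lambda(u)}\ .$$
By \eqref{comm} below, multiplication by $x_i$ is bounded on the form domain of
$A_\lambda$. Hence $\Phi_\lambda$ is bounded in $C^3(\{|v|\le1\})$ uniformly in
$u$. Differentiating, and using \eqref{comm} and $\sum x_i^2=1$, gives
\begin{equation}\label{var}
\nabla\Phi_\lambda(0)=2m_\lambda\ ,\qquad
\Delta\Phi_\lambda(0)=2N-2(N-2\lambda)\frac{\Theta_\lambda}{E_\lambda}
-4\lambda|m_\lambda|^2 .
\end{equation}

\noindent{\sc Step 3:}
take $u_\nu$ with $E_a(u_\nu)=1$ and $E_b(u_\nu)\to\Lambda$. By (a) and the
Centering Lemma, assume $m_a(u_\nu)=0$. The corresponding functions
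$\Psi_\nu=\Phi_b-\Phi_a$ satisfy
$$\Psi_\nu(0)=0\ ,\qquad
\Psi_\nu\le\frac1b\log\frac{\Lambda}{E_b(u_\nu)}\longrightarrow0 .$$
A subsequence converges in $C^2$ to a function with a maximum at $0$. By
\eqref{var}, $m_b(u_\nu)\to0$ and
$$\limsup_{\nu\to\infty}
\Big[\alpha\,\Theta_a(u_\nu)-\frac{\beta}{\Lambda}\,\Theta_b(u_\nu)\Big]\le0 .$$
Since $\Lambda\ge1$, the Comparison Lemma bounds the bracket below by
$(1-\rho)\alpha\,\Theta_a(u_\nu)$. Therefore $\Theta_a(u_\nu)\to0$, and
\eqref{apriori} gives $\Lambda=1$.
\medskip

\noindent{\sc Step 4:}
if $u\ne0$ gives equality in \eqref{main3}, normalize and center it, and apply
Step~3 to the constant sequence. Then $\Theta_a(u)=0$, so $u$ is constant. The
converse follows from (a).
\end{proof}

\begin{CommLem}
For $0<\lambda\le n$,
\begin{equation}\label{comm}
\sum_{i=1}^{2N}x_iA_\lambda x_i=A_\lambda+\frac{N-2\lambda}{\lambda}\,B_\lambda .
\end{equation}
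One has $B_{n/2}=1$. For $n/2<\lambda\le n$, $B_\lambda$ has a non-negative
symmetric kernel and $B_\lambda1=1$; in particular $B_\lambda\le1$. For
$n/2<\lambda<N/2$ there is a kernel $k_\lambda\ge0$ such that, for smooth real
$F,G$,
\begin{equation}\label{dirichlet}
\la F,D_\lambda G\ra=\int_{S\times S}
\big(F(\zeta)-F(\eta)\big)\big(G(\zeta)-G(\eta)\big)\,k_\lambda(\zeta,\eta)\,
d\zeta\,d\eta .
\end{equation}
\end{CommLem}

Identity \eqref{comm} is a form of the eigenvalue calculation in \cite{FL}. The
lemma is proved in the Appendix.

\begin{CompLem}
In each of the cases {\rm(i)--(iii)} there is $\rho=\rho(n,\alpha,\beta)<1$ such
that
\begin{equation}\label{comparison}
\beta\,\Theta_b(u)\le\rho\,\alpha\,\Theta_a(u)
\qquad\text{whenever } u\ge0,\ E_a(u)=1 .
\end{equation}
\end{CompLem}

This is proved in Sections 3 and 4.

\begin{CentLem}
If $E_a(u)=1$, then $m_a$ vanishes on some conformal image of $u$.
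\end{CentLem}

\begin{proof}
This is Hersch's degree argument. For $\xi$ in the open unit ball of $\complex^N$,
let $\tau_\xi$ be the standard automorphism with $\tau_\xi(0)=\xi$ and
$\tau_0=\mathrm{id}$. As $\xi\to\xi_0\in S$, $\tau_\xi(\zeta)\to\xi_0$ for
$\zeta\ne-\xi_0$. Let $F_\xi$ be the image of a real function $F$ under
$\tau_\xi^{-1}$ as in (a), and set $m(\xi)=\la xF_\xi,A_aF_\xi\ra$.

If $F$ is smooth, invariance gives $m(\xi)=\int\tau_\xi\,F\,A_aF$. By dominated
convergence $m$ extends continuously to the closed ball, with boundary values
$\la F,A_aF\ra\,\xi$. By (a) and \eqref{comm}, $m(\xi)$ is a quadratic form in $F$
that is bounded uniformly in $\xi$. So the same conclusion holds on the whole form
domain. For $F=u^a$ the map $m$ is the identity on $S$, and it has a zero by
Brouwer's theorem.
\end{proof}

\section{Convexity in the order of smoothness}

It suffices to prove \eqref{comparison} for smooth, strictly positive $u$. Indeed,
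the Poisson means $\sum s^{j+k}(u^a)_{jk}$ are smooth and positive, and as
$s\uparrow1$ they converge to $u^a$ in the form norm. By the Sobolev embedding
their powers $b/a$ converge to $u^b$ in $L^2$, and the form of $D_b$ is lower
semicontinuous on $L^2$.

So fix a smooth, positive, non-constant $u$ with $E_a(u)=1$. Write
$$F=u^a\ ,\qquad \omega=\omega_a\ ,\qquad e_{jk}=A_a(j,k)\,\|F_{jk}\|_2^2\ ,$$
and let $\sum'$ denote the sum over $(j,k)\ne(0,0)$. Thus
$$\Theta_a=\sum{}'\,\omega\,e_{jk}\ ,\qquad
1-\Big(\int F\Big)^2=\sum{}'\,e_{jk}\ .$$

For $s,t>0$ and $\mu+\nu=2\lambda$ with $\mu,\nu>0$, the Cauchy--Schwarz
inequality applied to $\int_s^ty^{\lambda-1}dy$ gives
$$\frac{(t^\lambda-s^\lambda)^2}{\lambda^2}
\le\frac{(t^\mu-s^\mu)(t^\nu-s^\nu)}{\mu\nu}\ .$$
With \eqref{dirichlet} this yields the Stroock--Varopoulos inequality (see
\cite{V})
\begin{equation}\label{SV}
\Theta_\lambda\le\frac{\lambda^2}{\mu\nu}\,\la u^\mu,D_\lambda u^\nu\ra\ ,\qquad
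\frac n2\le\lambda\le\frac N2\ ,
\end{equation}
the endpoint values of $\lambda$ following by continuity. It allows the power of
$u$ and the order of the operator to be interpolated together.

\begin{ConvLem}
Let $L(\lambda)=\log\big[\Theta_\lambda/(\lambda(N-\lambda))\big]$. If
$0<\mu,\nu\le N/2$ and $\lambda=(\mu+\nu)/2\ge n/2$, then
$$2L(\lambda)\le L(\mu)+L(\nu).$$
In particular $L$ is convex on $[n/2,N/2]$.
\end{ConvLem}

\begin{proof}
Fix $(j,k)\ne(0,0)$. The function $\frac{\lambda}{N-\lambda}A_\lambda(j,k)$ is a
product of factors $(N-\lambda+i)/(\lambda+i)$, each log-convex on $(0,N/2]$. Next,
$$1-r_\lambda(j,k)=\frac{jk+\lambda'j+\lambda k}{(\lambda+j)(\lambda'+k)}\ ,$$
and the second derivative of its logarithm is
$$\frac1{(\lambda+j)^2}+\frac1{(\lambda'+k)^2}
-\frac{(k-j)^2}{(jk+\lambda'j+\lambda k)^2}\ .$$
This is non-negative, because $jk+\lambda'j+\lambda k$ dominates both
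$k(\lambda+j)$ and $j(\lambda'+k)$. Sums of log-convex functions are log-convex,
so $\omega_\lambda(j,k)$ is log-convex. Hence so is
$\frac{\lambda}{N-\lambda}D_\lambda(j,k)$, which gives
$$D_\lambda\le\frac{N-\lambda}{\lambda}
\left[\frac{\mu\nu\,D_\mu D_\nu}{(N-\mu)(N-\nu)}\right]^{1/2}.$$
Expand \eqref{SV} in spherical harmonics, insert this bound, and apply the
Cauchy--Schwarz inequality. The last assertion follows since $L$ is continuous.
\end{proof}

At the far end of the interpolation, \eqref{FLineq} reduces $\Theta_c$ to a
quadratic form in $F$.

\begin{EndLem}
Let $N/2\le c\le n$ and $p=c/a$. Then
\begin{equation}\label{end}
\Theta_c\le\sum{}'\Big[p-(2p-1)\frac{B_c}{A_a}\Big]e_{jk}\ .
\end{equation}
Moreover, with $d=\max(1,\alpha)$,
\begin{equation}\label{inverse}
1/A_a\ge1-d\,\omega .
\end{equation}
\end{EndLem}

\begin{proof}
By \eqref{FLineq}, $E_c\le1$, so $\Theta_c\le1-\la F^p,B_cF^p\ra$. Bernoulli's
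inequality gives $X^{2p}\ge(2p-1)X^2-2(p-1)X$ for $X\ge0$. Take
$X=\sqrt{F(\zeta)F(\eta)}$, use $2X\le F(\zeta)+F(\eta)$, and integrate against
the kernel of $B_c$. Since $2\int F\le1+(\int F)^2$,
$$\Theta_c\le p-(2p-1)\la F,B_cF\ra+(p-1)\Big(\int F\Big)^2 .$$
Write the first term as $p\la F,A_aF\ra$. The contributions of $(j,k)=(0,0)$
cancel, and \eqref{end} follows.

If $\alpha\le1$, then $a\ge n/2$ and \eqref{inverse} is the inequality $B_a\le1$.
If $\alpha>1$, then $a<a'$ and
$$s_j:=\frac{(a)_j}{(a'+1)_j}\ \le\ y_j:=\frac{a'}{a'+j}\ .$$
Consequently
$$s_j-s_{j+1}=\frac{\alpha s_j}{a'+1+j}\le\frac{\alpha y_j}{a'+1+j}
=\alpha(y_j-y_{j+1}),$$
so $1-s_j\le\alpha(1-y_j)$. Finally $y_jy_k$ dominates both $r_a(j,k)$ and
$r_a(k,j)$, and therefore
\[
1-1/A_a=(1-s_j)+s_j(1-s_k)\le\alpha(1-y_jy_k)\le\alpha\,\omega .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Comparison Lemma in cases {\rm(i)} and {\rm(ii)}]
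Set
$$c=N/2\ ,\qquad \sigma=\alpha/N\le1/3\ ,\qquad \theta=1-\beta/\alpha\ ,$$
so that $b=(1-\theta)a+\theta c$.
\medskip

\noindent{\sc Step 1:}
one has $L(b)\le(1-\theta)L(a)+\theta L(c)$. In case (i) this is convexity. In
case (ii), $b=n/2<a'\le c$, and the Convexity Lemma gives
$$\frac{L(b)-L(a)}{b-a}\le\frac{L(a')-L(b)}{a'-b}\le\frac{L(c)-L(b)}{c-b}\ .$$
In both cases, then,
\begin{equation}\label{interp}
\Theta_b\le\frac{1-(1-\theta)^2\sigma^2}{(1-\sigma^2)^{1-\theta}}\
\Theta_a^{1-\theta}\,\Theta_c^{\theta}\ .
\end{equation}
The logarithm of the prefactor is concave in $\theta$ and vanishes at $\theta=0$.
Its slope there is $2\sigma^2/(1-\sigma^2)+\log(1-\sigma^2)$, which increases with
$\sigma$. So the prefactor is at most $(\frac89e^{1/4})^\theta$.
\medskip

\noindent{\sc Step 2:}
let $\kappa=4/3$. Since
$$\frac c{c+j}\ge\frac a{a+j}\ ,\qquad
\frac k{c'+k}\le\frac{a'+1}{c'+1}\cdot\frac k{a'+k}
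=(1+\sigma)\frac k{a'+k}\ ,$$
one has $\omega_c\le(1+\sigma)\omega\le\kappa\omega$. Also $B_c=1-\omega_c$,
because $A_c=1$. By \eqref{inverse}, the bracket in \eqref{end} is at most
\begin{equation}\label{bracket}
p-(2p-1)(1-\kappa\omega)_+(1-d\omega)_+\ ,\qquad
p=\frac1{1-\sigma}\in\big[1,\tfrac32\big].
\end{equation}
We claim that this is at most $2(\kappa+d-\sqrt{\kappa d}\,)\,\omega$. The
expression is affine in $p$ and constant for $\omega\ge1/\max(\kappa,d)$. So it
suffices to take $p=1$ or $p=3/2$, and $\omega\le1/\max(\kappa,d)$. For $p=1$ it
is at most $(\kappa+d)\omega$, which is enough. For $p=3/2$ it equals
$$2(\kappa+d)\omega-\tfrac12-2\kappa d\,\omega^2
\le2\big(\kappa+d-\sqrt{\kappa d}\,\big)\omega .$$
Hence $\Theta_c\le2(\kappa+d-\sqrt{\kappa d}\,)\,\Theta_a$.
\medskip

\noindent{\sc Step 3:}
the two steps give \eqref{comparison} with
$$\rho=(1-\theta)\,R(d)^\theta\ ,\qquad
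R(d)=\tfrac{16}9\,e^{1/4}\Big(\tfrac43+d-\sqrt{4d/3}\,\Big).$$
The function $R$ is convex, with $R(1)<2.70<e$ and $R(2)<3.89<4$. In case (i),
$d=1$ and $\rho<(1-\theta)e^\theta<1$. In case (ii), $d=\alpha$ and
$1-\theta=1/\alpha$, so $\rho<1$ means
$$R(\alpha)<\alpha^{\alpha/(\alpha-1)}
=e\cdot\exp\int_0^1\log\big(1+(\alpha-1)y\big)\,dy .$$
The right side is a multiple of a geometric mean of affine functions of $\alpha$,
so it is concave. It equals $e$ at $\alpha=1$ and $4$ at $\alpha=2$. The
inequality therefore holds on $[1,2]$.
\end{proof}

\section{Higher-order gradient forms}

For $\alpha\ge2$ the reflection of $a$ about $n/2$ already lies in the range of
the Endpoint Lemma, and one application of \eqref{SV} suffices.

\begin{proof}[Proof of the Comparison Lemma in case {\rm(iii)}]
Here $b=n/2$ and $a\ge1$. Set
$$c=n-a\ge N/2\ ,\qquad p=c/a\ ,\qquad \ep=c-a=\alpha-1\ge1 .$$
Then $\omega_c=\omega$, and $D_b=4\ell/n^2$ with $\ell=jk+\frac n2(j+k)$. Write
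$r=r_a(j,k)$ and $\tilde r=r_a(k,j)$. Direct calculation gives
$$A_aA_c=\frac1{r\tilde r}\ ,\qquad
A_aA_c(1-r)(1-\tilde r)=\frac{(jk+cj+ak)(jk+aj+ck)}{(ac)^2}\ .$$
The two factors in the last numerator have mean $\ell$ and ratio between $a/c$ and
$c/a$. Their product is therefore at least $4ac\,\ell^2/n^2$. Since
$(1-r)(1-\tilde r)\le\omega^2$, inequality \eqref{SV} gives
\begin{equation}\label{onestep}
\Theta_b\le\frac n{2\sqrt{ac}}\ \sum{}'\,\omega\sqrt{A_aA_c}\
\|F_{jk}\|_2\,\|(F^p)_{jk}\|_2\ .
\end{equation}
The sum will be estimated in two ways.

First, $r\tilde r\le(1-\omega)^2$, so by \eqref{inverse}
$$\frac{B_c}{A_a}=\frac{1-\omega}{r\tilde rA_a^2}\ge\frac1{(1-\omega)A_a^2}
\ge\frac2{A_a}-(1-\omega)\ge1-(2\ep+1)\,\omega .$$
As $2p-1\ge p$ and $B_c\ge0$, \eqref{end} gives $\Theta_c\le p(2\ep+1)\Theta_a$.
The sum in \eqref{onestep} is at most $\sqrt{\Theta_a\Theta_c}$, and
$n/(2a)=1+\ep/(2a)$. Hence
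\begin{equation}\label{first}
\Theta_b^2\le\Big(1+\frac\ep{2a}\Big)^2(2\ep+1)\,\Theta_a^2 .
\end{equation}

Second, \eqref{FLineq} and Jensen's inequality give
$$\sum{}'A_c\|(F^p)_{jk}\|_2^2\le1-\Big(\int F\Big)^{2p}\le p\sum{}'e_{jk}\ .$$
For $(j,k)\ne(0,0)$ one has $\omega_0\le\omega\le1$ with $\omega_0=1/(2a+2)$. So
$\omega^2+\omega_0\le(1+\omega_0)\omega$, and
$$\Big(\sum{}'\omega^2e_{jk}\Big)\Big(\sum{}'e_{jk}\Big)
\le\frac{(1+\omega_0)^2}{4\omega_0}\,\Theta_a^2
\le\Big(\frac a2+\frac{17}{16}\Big)\Theta_a^2 .$$
The Cauchy--Schwarz inequality in \eqref{onestep} now gives
\begin{equation}\label{second}
\Theta_b^2\le\Big(1+\frac\ep{2a}\Big)^2\Big(\frac a2+\frac{17}{16}\Big)\Theta_a^2 .
\end{equation}

It remains to show that one of the two constants is less than
$\alpha^2=(1+\ep)^2$. For $\ep\ge1$,
\begin{equation}\label{numeric}
\frac{81}{64}\Big(2\ep+\frac{17}{16}\Big)<(1+\ep)^2 .
\end{equation}
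If $a\ge4\ep$, use \eqref{first} and \eqref{numeric}. If $1\le a\le4\ep$, use
\eqref{second}, whose constant is convex in $a$. At $a=4\ep$ it is the left side
of \eqref{numeric}. At $a=1$ it is
$\frac{25}{16}(1+\ep/2)^2\le(\frac{15}{16})^2(1+\ep)^2$.
\end{proof}

This completes the proof of Theorems \ref{T1}--\ref{T3}.

For integer orders the result has a geometric form. Let $\vartheta_0$ be the
standard contact form on $S$, and let $\vartheta=u\vartheta_0$ with $u$ smooth and
positive. For $1\le k\le n$, let $P_k^\vartheta$ be the CR covariant differential
operator of order $2k$, and put
$$\mathcal Q_k(\vartheta)=\int_SP_k^\vartheta(1)\,\vartheta\wedge(d\vartheta)^n .$$
By covariance, $\mathcal Q_k(\vartheta)/\mathcal Q_k(\vartheta_0)=E_{(N-k)/2}(u)$.
The quantity $\mathcal Q_1$ is a multiple of the total Webster scalar curvature.

\begin{cor}
For $2\le k\le n-1$, with no sign condition on the curvatures,
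$$\left[\frac{\mathcal Q_1(\vartheta)}{\mathcal Q_1(\vartheta_0)}\right]^{1/n}
\le\left[\frac{\mathcal Q_k(\vartheta)}{\mathcal Q_k(\vartheta_0)}
\right]^{1/(n+1-k)} .$$
Equality holds exactly when $\vartheta$ is a constant multiple of the pullback of
$\vartheta_0$ by a CR automorphism.
\end{cor}

The case $k=2$ is the CR counterpart of the inequality in \cite{FGWW}.

\begin{rem}
On $\H_1$, Theorems \ref{T2} and \ref{T3} also hold for $2/3<\alpha\le1$ and
$\beta\le\alpha/2$. It suffices to take $\beta=\alpha/2$ and then apply case (i).
In Section~3 one now has $\theta=1/2$, $\sigma\le1/2$, $p\le2$ and $d=1$, and
$\kappa=3/2$ is admissible. The prefactor in \eqref{interp} is less than $1.083$.
Checking $p=1$ and $p=2$ shows that \eqref{bracket} is at most
$(\frac{15}2-3\sqrt2\,)\omega$. These bounds give $\rho<0.98$.

No claim is made for the remaining pairs $0<\beta<\alpha<N$, in particular for
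$\beta>1$. Condition \eqref{range} enters only through the Comparison Lemma, while
$\beta\le1$ is needed for the positivity of the kernels.
\end{rem}

\section*{Appendix: Proof of the commutator lemma}

Note first that
$$A_\lambda(j,k)\,r_\lambda(j,k)
=\frac{(N-\lambda)_j\,(n-\lambda)_k}{(\lambda+1)_j\,(\lambda)_k}\ .$$
So the multipliers of $A_\lambda$ and $B_\lambda$ are analytic for
$\operatorname{Re}\lambda>0$. The formula also shows that $B_{n/2}=1$ and
$B_\lambda1=1$.

Let $Y$ be a harmonic polynomial of bidegree $(j,k)$ with $\|Y\|_2=1$. On $S$ one
has $\zeta_iY=Y_i^++Y_i^-$, where $Y_i^+$ and
$Y_i^-=(j+k+n)^{-1}\partial Y/\partial\bar\zeta_i$ are harmonic of bidegrees
$(j+1,k)$ and $(j,k-1)$. Euler's identity gives
$$\sum_i\|Y_i^-\|_2^2=\sum_i\la Y,\bar\zeta_iY_i^-\ra=\frac k{j+k+n}\ ,\qquad
\sum_i\|Y_i^+\|_2^2=\frac{j+n}{j+k+n}\ .$$
With $\delta=N-2\lambda$,
$$\frac{A_\lambda(j+1,k)}{A_\lambda(j,k)}=1+\frac\delta{\lambda+j}\ ,\qquad
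\frac{A_\lambda(j,k-1)}{A_\lambda(j,k)}=1-\frac\delta{\lambda'+k}\ .$$
The operator $\sum\bar\zeta_iA_\lambda\zeta_i-A_\lambda$ commutes with the unitary
group, so it is diagonal. Its multiplier is
$$\frac{\delta A_\lambda(j,k)}{j+k+n}
\left[\frac{j+n}{\lambda+j}-\frac k{\lambda'+k}\right]
=\frac\delta\lambda\,A_\lambda(j,k)\,r_\lambda(j,k).$$
Averaging with the conjugate identity gives \eqref{comm}, for all $0<\lambda<N$ by
analyticity.

For $N/2<\lambda<N$, fact (b) and \eqref{comm} show that $B_\lambda$ has the kernel
$$\frac{\lambda\,\Gamma(\lambda)^2}{n!\,\Gamma(2\lambda-n)}\
\frac{\operatorname{Re}(1-\zeta\cdot\bar\eta)}
{|1-\zeta\cdot\bar\eta|^{2(N-\lambda)}}\ ,$$
and that for smooth real $F,G$
$$\la F,(A_\lambda-1)G\ra=-\frac{c_\lambda}2\int_{S\times S}
\frac{(F(\zeta)-F(\eta))(G(\zeta)-G(\eta))}
{|1-\zeta\cdot\bar\eta|^{2(N-\lambda)}}\,d\zeta\,d\eta .$$
Now $|\zeta-\eta|^2=2\operatorname{Re}(1-\zeta\cdot\bar\eta)$, and
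$|1-\zeta\cdot\bar\eta|^{-s}$ is integrable for $s<N$. Both formulas therefore
continue analytically to $\operatorname{Re}\lambda>n/2$. The kernel of $B_\lambda$
is non-negative for real $\lambda>n/2$, and $c_\lambda<0$ for $n/2<\lambda<N/2$.
Writing $D_\lambda=(A_\lambda-1)+(1-B_\lambda)$ gives \eqref{dirichlet}. \qed

\end{document}
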